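\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\ndo}{\operatorname{End}}
\newcommand{\om}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\yh}{{\rm Y}_{N,h}^{\rm tw}}
\newcommand{\dy}{{\rm DY}_{N,h,c}^{\rm tw}}
\newcommand{\Vc}{\mathcal{V}^{2c}(\mathfrak{gl}_N)}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\bc}{\mathcal{B}}
\newcommand{\nc}{\mathcal{N}}
\newcommand{\sh}[1]{^{\langle #1\rangle}}
\newcommand{\beq}{\begin{equation}}
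\newcommand{\eeq}{\end{equation}}

\begin{document}

\title[Annihilation operators as intertwiners]{Annihilation operators on the extended twisted $h$-Yangian as intertwiners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Bagnoli, Ko\v{z}i\'{c} and Zhang on the extended twisted $h$-Yangian $\yh$. The annihilation operator which makes $\yh$ a restricted $\dy$-module is obtained as the isomorphism between two free $\yh$-modules that fixes their common basis. The computation behind this is Sklyanin's dressing identity. The same identity produces $\phi$-coordinated quasi modules for the Etingof--Kazhdan quantum affine vertex algebra. In this second theorem, we correct the normalization of the module map and treat all restricted modules on which the map is defined.
\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

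The twisted $q$-Yangians of Molev, Ragoucy and Sorba \cite{MRS} are coideal subalgebras of the quantum affine algebra of type $A$ whose generator matrix satisfies a reflection equation. Bagnoli, Ko\v{z}i\'{c} and Zhang \cite{BKZ} related them to the trigonometric quantum vertex algebra $\Vc$ of Etingof and Kazhdan \cite{EK}. They work with the extended twisted $h$-Yangian $\yh$, which is defined by the reflection equation alone, and with an algebra $\dy$ generated by a creation matrix $B^+(x)$ and an annihilation matrix $B^*(x)$. Their first main theorem \cite[Thm.~4.1]{BKZ} makes $\yh$ a restricted $\dy$-module. The second \cite[Thm.~4.5]{BKZ} turns restricted $\dy$-modules into $\phi$-coordinated quasi $\Vc$-modules in the sense of Li \cite{Li}.

In the rational case, treated by Ko\v{z}i\'{c} and Serti\'{c} \cite{KS}, the annihilation operators are supplied by the double Yangian. Lacking such a realization, the proof in \cite{BKZ} prescribes $B^*(x)$ on products of arbitrary length and carries a defining relation of $\yh$ through five products of $R$-matrices to show that the prescription is consistent. The relations of $\dy$ then require a separate verification, which is only indicated there.

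We construct $B^*(x)$ so that no consistency check arises. The left and right coactions on $\yh$, evaluated in the vector representation, give two actions $\lambda$ and $\rho$ of $\yh$ on $\CC^N\ot\yh[x^{\pm1}]_h$. The mixed relation of $\dy$ says precisely that $B^*(x)$ intertwines $\rho$ with $\lambda$. Both modules are free on the standard basis of $\CC^N$, so we define $B^*(x)$ as the intertwiner which fixes this basis. Its reflection equation then has to be checked on the unit only. Neither crossing symmetry nor a Poincar\'e--Birkhoff--Witt theorem is used.

The main results are Theorems \ref{thmA} and \ref{thmB}. The former is \cite[Thm.~4.1]{BKZ}, for all $N\geqslant2$ and $c\in\CC$. The latter is \cite[Thm.~4.5]{BKZ}, with the additional conclusion that a power of $z_1-z_2$ suffices in the quasi weak associativity. The printed statement of that theorem needs two amendments, and we prove that both are necessary. First, its module map involves the inverse of $B^*(x)$ and is not defined on every restricted module. We treat exactly those on which it is defined, and these include $\yh$; see Remarks \ref{remdef} and \ref{remex}. Second, the $R$-matrices in \cite[(3.14)]{BKZ} have to be renormalized, as the formula otherwise fails modulo $h$; see Remark \ref{remnorm}. No result of \cite{BKZ} is used, and we do not revisit the applications in \cite[Sect.~5]{BKZ}.

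The dressing identity goes back to Sklyanin \cite{Sk}, and it underlies the coactions in \cite{KuS,MRS}; see \cite{BB} for coactions on centrally extended reflection equation algebras. The freeness argument is a form of the tensor identity of Hopf algebra theory. Actions determined by a permutation relation and a counit were studied by Gurevich and Saponov \cite{GS}. Our proof of Theorem \ref{thmB} keeps the plan of \cite{K,KS,BKZ}, which is to compare two versions of the quantum current relation of Reshetikhin and Semenov-Tian-Shansky \cite{RS}. Here the gain is that the required product formula, stated without proof in \cite[Prop.~4.2]{BKZ}, also follows from the dressing identity, and as an exact equality.

\section{Preliminaries}

In this section, we fix the notation for products of $R$-matrices and extract one formula from the Etingof--Kazhdan construction.

The subscript $h$ denotes the $h$-adic completion. A $\CC[[h]]$-submodule $Z$ is \emph{saturated} if $ha\in Z$ implies $a\in Z$. An algebra given by generators and relations is the quotient of the completed free algebra over $\CC[[h]]$ by the smallest closed saturated ideal containing the relations. Thus it is topologically free, as the statements in \cite{BKZ} require.

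\subsection{Trigonometric \texorpdfstring{$R$}{R}-matrix}
Fix $N\geqslant2$ and $c\in\CC$, and let
\begin{align*}
\Rb(z)={}&(1-ze^{-h})\sum_r e_{rr}\ot e_{rr}+e^{-h/2}(1-z)\sum_{r\neq s}e_{rr}\ot e_{ss}\\
&+(1-e^{-h})\Big(z\sum_{r>s}e_{rs}\ot e_{sr}+\sum_{r<s}e_{rs}\ot e_{sr}\Big).
\end{align*}
This matrix satisfies the Yang--Baxter equation \cite{J},
\beq\label{ybe}
\Rb_{12}(x_1/x_2)\Rb_{13}(x_1/x_3)\Rb_{23}(x_2/x_3)=\Rb_{23}(x_2/x_3)\Rb_{13}(x_1/x_3)\Rb_{12}(x_1/x_2).
\eeq
With $t_i$ denoting the transposition in the $i$-th tensor factor, we also have
\beq\label{sym}
\Rb(z)^{t_1t_2}=\Rb_{21}(z),\qquad \Rb(z)\Rb_{21}(1/z)=(1-ze^{-h})(1-e^{-h}/z).
\eeq
The normalized $R$-matrix is $R(z)=f(z)\Rb(z)/(1-ze^{-h})$, where $f$ is the series of Frenkel and Reshetikhin \cite{FR} at $q=e^{h/2}$. We need two of its properties; see \cite[Prop.~1.2]{EK4} and \cite[Sect.~2]{KM}. First, $R(z)\equiv1\bmod h$ and its entries lie in $\CC[z,(1-z)^{-1}][[h]]$. Thus $R(z)$ can be expanded over $\CC[[z,h]]$ and $R(e^u)$ over $\CC((u))[[h]]$. Second, there is $\psi\in1+h\CC[[h]]$ such that $\mathsf R(u)=\psi R(e^u)$ satisfies
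\beq\label{uni}
\mathsf R_{12}(u)\,\mathsf R_{21}(-u)=1.
\eeq
Put
$$
Q(z)=\big(R_{21}(z)^{-1}\big)^{t_1}\qquad\text{and}\qquad \Qb(z)=z\Rb(1/z)^{t_1}.
$$
The matrix $\Qb(z)$ is polynomial in $z$. By \eqref{sym}, it is the product of $Q(z)$ and the unit $(z-e^{-h})f(z)$ of $\CC[[z,h]]$.

From now on, the tensor factor $\ndo\CC^N$ with label $i$ carries the variable $x_i$. We write $A_i=A_i(x_i)$ for a matrix series $A(x)$, and
$$
R_{ij}\sh{a}=R_{ij}(e^{ahc}x_i/x_j),\qquad S_{ij}\sh{a}=\big(R_{ji}\sh{a}\big)^{-1},\qquad Q_{ij}\sh{a}=Q_{ij}(e^{ahc}x_ix_j).
$$
The superscript is omitted if $a=0$, and $\Rb_{ij}$, $\Qb_{ij}$ have the analogous meaning. By \eqref{sym}, both $R_{ij}$ and $S_{ij}$ are scalar multiples of $\Rb_{ij}$. The former is a power series in $x_i/x_j$ and the latter in $x_j/x_i$.

A \emph{word} is a finite sequence of distinct labels. The letters $I,J,K,L$ denote disjoint words, and $IJ$ is the concatenation. For $X=\Rb,R,S$ set
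$$
X_{I,J}=\prod_{i\in I}^{\longrightarrow}\prod_{j\in J}^{\longleftarrow}X_{ij},\qquad
Q_{I,J}=\prod_{i\in I}^{\longrightarrow}\prod_{j\in J}^{\longrightarrow}Q_{ij}.
$$
Factors with no common label commute. Hence $X_{IJ,K}=X_{I,K}X_{J,K}$, $X_{I,JK}=X_{I,K}X_{I,J}$ and $S_{I,J}=R_{J,I}^{-1}$, while $Q_{I,J}$ is multiplicative in each word.

\begin{lem}\label{lemR}
We have $Q_{I,J}=Q_{J,I}$ and, for $X=\Rb,R,S$,
\begin{align}
\Rb_{ij}Q_{ij}&=Q_{ij}\Rb_{ij},\label{RQ}\\
\Rb_{ij}X_{ik}X_{jk}&=X_{jk}X_{ik}\Rb_{ij},\label{RXX}\\
X_{I,J}Q_{I,K}Q_{J,K}&=Q_{J,K}Q_{I,K}X_{I,J}.\label{XQQ}
\end{align}
Any factor $Q$ may be replaced by $\Qb$ on both sides.
\end{lem}

\begin{proof}
Scalar factors play no role, so it suffices to consider $\Rb$ and $\Qb$. The symmetry of $Q$ follows from \eqref{sym}. Both matrices in \eqref{RQ} preserve the span of the vectors $e_r\ot e_r$ and the span of the vectors $e_r\ot e_s$ with $r\neq s$. They commute because $\Rb$ is scalar on the first span and $\Qb$ on the second. Equality \eqref{RXX} is \eqref{ybe}. For one-letter words, \eqref{XQQ} is \eqref{ybe} for the factors $k,i,j$ and the variables $1/x_k,x_i,x_j$, transposed in the factor $k$. The general case follows by applying this one letter at a time.
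\end{proof}

\begin{rem}\label{insert}
Let $A^1,\dots,A^n$ be matrices with operator entries which occupy disjoint sets of tensor factors. Let $X^0,\dots,X^n\equiv1\bmod h$ be matrices over an $h$-adically complete commutative ring of scalars acting on the series in question. Then
$$
X^0A^1X^1\cdots A^nX^n=\sigma(A^1\cdots A^n),
$$
where $\sigma$ is the linear transformation of the space of matrices given by the same formula on matrix units. It does not depend on the $A^r$, and it is invertible since $\sigma\equiv1\bmod h$. We refer to applying $\sigma^{-1}$ as \emph{removing} the matrices $X^r$.
\end{rem}

\subsection{Quantum affine vertex algebra \texorpdfstring{$\Vc$}{V2c(glN)}}
The underlying space of $\Vc$ is the algebra with unit $\vac$ generated by the entries of the matrices $t^{(-l)}$ in $T^+(u)=1-h\sum_{l\geqslant1}t^{(-l)}u^{l-1}$, subject to
\beq\label{rtt}
\Rb(e^{u_1-u_2})\,T_1^+(u_1)T_2^+(u_2)=T_2^+(u_2)T_1^+(u_1)\,\Rb(e^{u_1-u_2}).
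\eeq
Let $\mathsf R_{I,J}(z)$ be the product of the matrices $\mathsf R_{ij}(z+u_i-u_j)$, ordered as in $R_{I,J}$. Write $T_I^\pm(z)$ for the ordered product of $T_i^\pm(z+u_i)$ over $i\in I$, and $T_I^+=T_I^+(0)$. By \cite[Lemma~2.1, Thm.~2.3]{EK}, the vertex operator map at the level $2c$ is
$$
Y(T_I^+\vac,z)=T_I^+(z)\,T_I^-(z+hc)^{-1},
$$
where $T^+(u)$ acts by left multiplication and the operator series $T^-(u)$ satisfies
$$
T_I^-(z)\,T_J^+\vac=\mathsf R_{I,J}(z+hc)^{-1}\,T_J^+\vac\,\mathsf R_{I,J}(z-hc).
$$
Put $z=z_0+hc$ in the last formula and apply \eqref{uni}. The powers of $\psi$ cancel, and we get
\beq\label{vaprod}
Y(T_I^+\vac,z_0)\,R_{J,I}\sh{-2}\,T_J^+\vac=T_I^+(z_0)\,T_J^+\vac\,R_{J,I},\qquad\text{where }x_j/x_i=e^{-z_0-u_i+u_j}.
\eeq
Here the $R$-matrices are power series in $h,u_i,u_j$ with coefficients over $\CC((z_0))$.

\section{Extended twisted \texorpdfstring{$h$}{h}-Yangian}

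In this section, we recall the two algebras of \cite{BKZ} and prove the dressing identity. For any matrix series $A(x)$ put
$$
\Delta(A)=\Rb_{12}\,A_1\Qb_{12}A_2-A_2\Qb_{12}A_1\,\Rb_{12}.
$$
The \emph{extended twisted $h$-Yangian} $\yh$ is generated by the entries of the matrices $b^{(l)}$ in $B(x)=1-h\sum_{l\geqslant0}b^{(l)}x^l$, subject to $\Delta(B)=0$. The algebra $\dy$ is generated in the same way by
$$
B^+(x)=1-h\sum_{l\geqslant0}b^{+(l)}x^l\qquad\text{and}\qquad B^*(x)=1+h\sum_{l\in\mathbb Z}b^{*(l)}x^l,
$$
subject to $\Delta(B^+)=\Delta(B^*)=0$ and
\beq\label{mixS}
\big(S_{12}\sh{-1}B_1^*Q_{12}\sh{-1}\big)\,B_2^+=B_2^+\,\big(Q_{12}\sh{1}B_1^*S_{12}\sh{1}\big).
\eeq
These are the relations \cite[(3.1), (3.7)--(3.9)]{BKZ}, up to invertible scalar factors. Moving the outer matrices in \eqref{mixS} to the opposite sides gives the equivalent form
\beq\label{mixR}
B_1^*\,\big(Q_{21}\sh{-1}B_2^+R_{21}\sh{1}\big)=\big(R_{21}\sh{-1}B_2^+Q_{21}\sh{1}\big)\,B_1^*.
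\eeq

Whenever the products exist, define $A_{[\varnothing]}=1$ and $A_{[iJ]}=A_iQ_{i,J}A_{[J]}$. Then
\beq\label{concat}
A_{[IJ]}=A_{[I]}\,Q_{I,J}\,A_{[J]}.
\eeq
For $J=(1,\dots,m)$, the series $B_{[J]}$ and $B^+_{[J]}$ are denoted by $B_{[m]}$ and $B^+_{[m]}$ in \cite{BKZ}.

Fix a word $K$ and $X\in\{R,S\}$. The two \emph{dressings} of a matrix $A$ which occupies the tensor factors $I$ are
$$
\mathsf L(A)=X_{I,K}\,A\,Q_{I,K}\qquad\text{and}\qquad \mathsf M(A)=Q_{I,K}\,A\,X_{I,K}.
$$
In either formula, we allow the variables of $K$ to be multiplied by a fixed power of $e^{hc}$. Thus all four brackets in \eqref{mixS} and \eqref{mixR} are dressings. For $X=R$ we dress only power series in the variables of $I$. For $X=S$ no restriction is needed, since the outer factors are power series in the variables of $K$ with Laurent polynomial coefficients.

\begin{lem}\label{dress}
Let $A$ and $A'$ occupy the tensor factors $I$ and $J$. If $AQ_{I,J}A'$ is defined, then
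\beq\label{dress1}
\mathsf L(A)\,Q_{I,J}\,\mathsf L(A')=\mathsf L(AQ_{I,J}A'),\qquad
\mathsf M(A)\,Q_{I,J}\,\mathsf M(A')=\mathsf M(AQ_{I,J}A').
\eeq
The same holds with $\Qb_{I,J}$ in place of $Q_{I,J}$. For $K=(0)$ and a matrix series $A(x)$,
\beq\label{dress2}
\Delta(\mathsf LA)=X_{20}X_{10}\,\Delta(A)\,Q_{10}Q_{20},\qquad
\Delta(\mathsf MA)=Q_{20}Q_{10}\,\Delta(A)\,X_{10}X_{20}.
\eeq
\end{lem}

\begin{proof}
By \eqref{XQQ} and the symmetry of $Q$, the three middle factors can be reversed:
\begin{align*}
X_{I,K}A\,(Q_{I,K}Q_{I,J}X_{J,K})\,A'Q_{J,K}&=X_{I,K}X_{J,K}\,(AQ_{I,J}A')\,Q_{I,K}Q_{J,K},\\
Q_{I,K}A\,(X_{I,K}Q_{I,J}Q_{J,K})\,A'X_{J,K}&=Q_{I,K}Q_{J,K}\,(AQ_{I,J}A')\,X_{I,K}X_{J,K}.
\end{align*}
This is \eqref{dress1}. To obtain \eqref{dress2}, apply it to both terms of $\Delta$ and move $\Rb_{12}$ past the adjacent pair of factors by \eqref{RXX} or \eqref{XQQ}.
\end{proof}

\begin{kor}\label{coact}
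There are algebra homomorphisms $\lambda,\rho\colon\yh\to\ndo\CC^N\ot\yh[x_0^{\pm1}]_h$, where the matrix factor has label $0$, such that for all words $J$
\beq\label{lr}
\lambda(B_{[J]})=R_{J,0}\sh{-1}B_{[J]}Q_{J,0}\sh{1},\qquad
\rho(B_{[J]})=Q_{J,0}\sh{-1}B_{[J]}R_{J,0}\sh{1}.
\eeq
For each generator $b$ of $\yh$ there is $m_b\in\ndo\CC^N[x_0^{\pm1}]$ such that
\beq\label{modh}
\lambda(b)\equiv\rho(b)\equiv b+m_b\mod h.
\eeq
\end{kor}

\begin{proof}
For $J=(1)$, the right-hand sides of \eqref{lr} are power series in $x_1$ which are annihilated by $\Delta$, due to \eqref{dress2}. Modulo $h^2$, both equal $B_1+(R_{10}-1)+(Q_{10}-1)$. As the target algebra is topologically free, they define homomorphisms satisfying \eqref{modh}. The formulas for longer words follow from \eqref{dress1}.
\end{proof}

\section{Restricted \texorpdfstring{$\dy$}{DY}-modules}

In this section, we prove both main theorems. A topologically free $\dy$-module $W$ is \emph{restricted} if the entries of $B^*(x)$ map $W$ to $W((x))_h$.

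\begin{thm}[{\cite[Thm.~4.1]{BKZ}}]\label{thmA}
The space $\yh$ has exactly one structure of restricted $\dy$-module such that, for all words $J=(1,\dots,m)$ with $m\geqslant0$,
\beq\label{action}
B_0^+B_{[J]}=B_0B_{[J]},\qquad
B_0^*\,Q_{J,0}\sh{-1}B_{[J]}=R_{J,0}\sh{-1}B_{[J]}Q_{J,0}\sh{1}\big(R_{J,0}\sh{1}\big)^{-1}.
\eeq
Moreover, the entries of $B^*(x)$ map $\yh$ to $\yh[x^{\pm1}]_h$.
\end{thm}

Removing $Q_{J,0}\sh{-1}$ as in Remark \ref{insert} turns the second formula into \cite[(4.3)]{BKZ}.

\begin{proof}
By Remark \ref{insert}, the formulas determine both operators on the coefficients of all products $B_1\cdots B_m$. Their span contains $h^m$ times every monomial of length $m$ in the generators, so uniqueness follows from topological freeness.

Let $B^+(x)$ act as left multiplication by $B(x)$, so that $\Delta(B^+)=0$. To construct $B^*(x)$, put $M=\CC^N\ot\yh[x_0^{\pm1}]_h$ and define $\CC[x_0^{\pm1}][[h]]$-linear maps $\hat\lambda,\hat\rho\colon M\to M$ by
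$$
\hat\lambda(v\ot a)=\lambda(a)(v\ot1),\qquad \hat\rho(v\ot a)=\rho(a)(v\ot1).
$$
By \eqref{modh}, they induce the same map on $M/hM$. It sends $v\ot b_1\cdots b_n$, for generators $b_1,\dots,b_n$, to itself plus terms with shorter monomials. Hence it is bijective, and so are $\hat\lambda$ and $\hat\rho$, because $M$ is topologically free. Define
\beq\label{def}
B_0^*=\hat\lambda\circ\hat\rho^{-1}.
\eeq
This is an $N\times N$ matrix of maps $\yh\to\yh[x_0^{\pm1}]_h$. It is congruent to $1$ modulo $h$, so it defines the action of the generators $b^{*(l)}$. It fixes $\CC^N\ot1$, that is, $B^*(x)1=1$. Since $\hat\lambda\circ a=\lambda(a)\circ\hat\lambda$ and $\hat\rho\circ a=\rho(a)\circ\hat\rho$, we have
\beq\label{inter}
B_0^*\,\rho(a)=\lambda(a)\,B_0^*\qquad\text{for all }a\in\yh.
\eeq
For the coefficients $a$ of $B(x)$, this is the relation \eqref{mixR}. Taking the coefficients of $B_{[J]}$ and applying \eqref{inter} to $1$ gives \eqref{action}.

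It remains to prove $\Delta(B^*)=0$. The elements $w\in\yh$ with $\Delta(B^*)w=0$ form a closed saturated submodule $Z$, which contains $1$ by \eqref{RQ}. We now read the mixed relation in the form \eqref{mixS}, namely $\mathsf L(B_i^*)B_0^+=B_0^+\mathsf M(B_i^*)$ for $i=1,2$. It implies $\Delta(\mathsf LB^*)B_0^+=B_0^+\Delta(\mathsf MB^*)$, so \eqref{dress2} gives
$$
S_{20}\sh{-1}S_{10}\sh{-1}\,\Delta(B^*)\,Q_{10}\sh{-1}Q_{20}\sh{-1}\,B_0^+
=B_0^+\,Q_{20}\sh{1}Q_{10}\sh{1}\,\Delta(B^*)\,S_{10}\sh{1}S_{20}\sh{1}.
$$
The right-hand side annihilates any $w\in Z$. Removing the matrices $S$ and $Q$ from the left-hand side, we find $\Delta(B^*)B_0^+w=0$. Thus $Z$ is a left ideal containing $1$, so $Z=\yh$.
\end{proof}

The second theorem involves the inverse of $B^*(x)$. For a word $I$, let $W((x_I))$ be the space of series in the variables $x_i$, $i\in I$, whose exponents are bounded below, and put $\mathcal E_I=\om(W,W((x_I))_h)$. Call a restricted module $W$ \emph{regular} if
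\beq\label{reg}
\text{the entries of }B_1^*\cdots B_n^*\text{ belong to }\mathcal E_{(1,\dots,n)}\text{ for all }n\geqslant1.
\eeq
By Remark \ref{remdef} below, this just says that the module map of \cite{BKZ} is defined on $W$. The module $\yh$ is regular by the last assertion of Theorem \ref{thmA}.

Let $W$ be regular. By Remark \ref{insert}, relation \eqref{mixR} expresses an entry of $B^*(x)$ times a coefficient of $B^+$ as a finite sum of such products in the opposite order, multiplied by Laurent polynomials in $x$. Hence \eqref{reg} persists when coefficients of $B^+$ are placed between the factors, and variables may be identified in such products. Therefore the entries of $B_i^*$ with $i\in I$, the coefficients of $B^+$ and the scalars $\CC((x_I))[[h]]$ generate an associative algebra inside $\mathcal E_I$. Over its $h$-adic closure $\mathcal D_I$, the matrix $B^*_{[I]}$ is inverted by the geometric series. Define
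\beq\label{current}
C_I=B^*_{[I]}\big|_{x_i\mapsto e^{hc}x_i,\ i\in I}\qquad\text{and}\qquad \bc_I=B^+_{[I]}\,C_I^{-1}.
\eeq
The entries of $\bc_I$ belong to $\mathcal E_I$.

\begin{pro}\label{prod}
On a regular module we have
\begin{align}
\Rb_{ij}\,\bc_{KijL}&=\bc_{KjiL}\,\Rb_{ij},\label{swap}\\
\bc_I\,R_{J,I}\sh{-2}\,\bc_J&=\bc_{IJ}\,R_{J,I},\label{wprod}
\end{align}
where the entries in \eqref{wprod} are maps $W\to W((x_I))((x_J))_h$.
\end{pro}

\begin{proof}
Let $A=B^+$ or $A=B^*$. By \eqref{concat},
$$
A_{[KijL]}=A_{[K]}\,Q_{ij,K}\,A_{[ij]}\,Q_{K,L}\,Q_{ij,L}\,A_{[L]}.
$$
By \eqref{XQQ} and $\Delta(A)=0$, moving $\Rb_{ij}$ through any of these factors replaces $ij$ by $ji$. Thus $\Rb_{ij}A_{[KijL]}=A_{[KjiL]}\Rb_{ij}$, which proves \eqref{swap}. Iterating, we get $\Rb_{J,I}C_{JI}=C_{IJ}\Rb_{J,I}$, and hence
\beq\label{Cswap}
R_{J,I}\,C_{JI}^{-1}=C_{IJ}^{-1}\,R_{J,I}.
\eeq

Next, the mixed relation holds for words, as an identity over $\mathcal D_I[[x_J]]$:
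\beq\label{mixword}
B^*_{[I]}\,\big(Q_{J,I}\sh{-1}B^+_{[J]}R_{J,I}\sh{1}\big)=\big(R_{J,I}\sh{-1}B^+_{[J]}Q_{J,I}\sh{1}\big)\,B^*_{[I]}.
\eeq
Indeed, $B^*_{[I]}$ commutes with $Q_{J,J'}$, so by \eqref{dress1} the identities for $(I,J)$ and $(I,J')$ imply the one for $(I,JJ')$. Writing \eqref{mixword} in the form \eqref{mixS}, we pass in the same way from $(I,J)$ and $(I',J)$ to $(II',J)$.

Replacing $x_i$ by $e^{hc}x_i$ for $i\in I$, we rewrite \eqref{mixword} as
$$
C_I^{-1}R_{J,I}\sh{-2}B^+_{[J]}=Q_{I,J}B^+_{[J]}\,R_{J,I}\,C_I^{-1}\big(Q_{J,I}\sh{2}\big)^{-1}.
$$
Multiply this by $B^+_{[I]}$ on the left and by $C_J^{-1}$ on the right. By \eqref{concat}, the right-hand side becomes $B^+_{[IJ]}R_{J,I}C_{JI}^{-1}$, and \eqref{Cswap} gives \eqref{wprod}.
\end{proof}

The generators of $\Vc$ enter $T^+(u)$ with a factor $h$. To define a map on their products, we need the following fact.

\begin{lem}\label{div}
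The sum $\nc_I=\sum_{U\subseteq I}(-1)^{|I|-|U|}\bc_U$ over all subwords of $I$ is divisible by $h^{|I|}$.
\end{lem}

\begin{proof}
We have $\nc_\varnothing=1$. Assume the claim for all subwords of $J=(1,\dots,m)$, and put
$$
\beta(A)=B_0^+AC_0^{-1},\qquad \theta_j(A)=Q_{0j}\,A\,\big(Q_{0j}\sh{2}\big)^{-1}.
$$
For a subword $V=(j_1,\dots,j_r)$ of $J$, formula \eqref{concat} gives $\bc_{0V}=\beta\theta_{j_1}\cdots\theta_{j_r}(\bc_V)$. Substituting $\bc_V=\sum_{U\subseteq V}\nc_U$ and taking the alternating sum over $V$, we obtain
$$
\nc_{0J}=\beta\Big(\sum_{U\subseteq J}\theta_1^U\cdots\theta_m^U(\nc_U)\Big)-\nc_J,
$$
where $\theta_j^U=\theta_j$ for $j\in U$ and $\theta_j^U=\theta_j-1$ otherwise. Write $Q_{0j}\equiv Q_{0j}\sh{2}\equiv1+hq_j$ modulo $h^2$, so that $\theta_j\equiv1+h\ad q_j$. Modulo $h^{m+1}$, the summand for $U$ equals $h^{m-|U|}\big(\prod_{j\notin U}\ad q_j\big)(\nc_U)$. It vanishes unless $U=J$, because $q_j$ and $\nc_U$ occupy disjoint tensor factors when $j\notin U$. As $\beta\equiv1\bmod h$, we conclude that $\nc_{0J}\equiv\beta(\nc_J)-\nc_J\equiv0\bmod h^{m+1}$.
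\end{proof}

We use the $h$-adic version \cite[Def.~4.4]{BKZ} of Li's definition \cite{Li}, with $\phi(z_2,z_0)=z_2e^{z_0}$.

\begin{defn}
A \emph{$\phi$-coordinated quasi $\Vc$-module} is a topologically free $\CC[[h]]$-module $W$ with a $\CC[[h]]$-linear map $Y_W(\cdot,z)\colon\Vc\to\om(W,W((z))_h)$ such that $Y_W(\vac,z)=1$ and the following holds. For all $a,b\in\Vc$ and $k\geqslant1$ there is $p\in\CC[[z_1,z_2]]$ with $p(z_2e^{z_0},z_2)\neq0$ such that, modulo $h^k$,
\begin{gather}
p(z_1,z_2)Y_W(a,z_1)Y_W(b,z_2)\in\om(W,W((z_1,z_2))),\label{as1}\\
\big(p(z_1,z_2)Y_W(a,z_1)Y_W(b,z_2)\big)\big|_{z_1=z_2e^{z_0}}=p(z_2e^{z_0},z_2)\,Y_W(Y(a,z_0)b,z_2).\label{as2}
\end{gather}
\end{defn}

\begin{thm}[{cf.\ \cite[Thm.~4.5]{BKZ}}]\label{thmB}
Every regular restricted $\dy$-module $W$, in particular $W=\yh$, has exactly one structure of $\phi$-coordinated quasi $\Vc$-module such that
\beq\label{map}
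Y_W(T_I^+\vac,z)=\bc_I\big|_{x_i=ze^{u_i},\ i\in I}\qquad\text{for all words }I.
\eeq
In \eqref{as1} and \eqref{as2}, one can take $p$ to be a power of $z_1-z_2$.
\end{thm}

\begin{proof}
Let $F$ be the completed free algebra on the generators of $\Vc$. The coefficients of the entries of $\prod_{i\in I}(T_i^+(u_i)-1)$ are the monomials of length $|I|$ multiplied by $(-h)^{|I|}$, each occurring once. By Lemma \ref{div}, there is a unique $\CC[[h]]$-linear map $\Phi\colon F\to\om(W,W((z))_h)$ which sends these products to $\nc_I|_{x_i=ze^{u_i}}$. By inclusion and exclusion, this requirement is equivalent to \eqref{map}. The elements $a$ with $\Phi(FaF)=0$ form a closed saturated ideal, which contains the relations \eqref{rtt} by \eqref{swap}. Hence $\Phi$ descends to $\Vc$, and \eqref{map} defines a unique map $Y_W(\cdot,z)$. The empty word gives $Y_W(\vac,z)=1$.

The identities \eqref{vaprod} and \eqref{wprod} contain the same $R$-matrices in the same positions. Let $\Sigma$ be the transformation which multiplies by $R_{J,I}$ on the right and then removes the middle factor $R_{J,I}\sh{-2}$. Under the substitutions $x_i=z_1e^{u_i}$ for $i\in I$ and $x_j=z_2e^{u_j}$ for $j\in J$, it becomes a matrix $\Sigma(\zeta)$ over $\CC[\zeta,(1-\zeta)^{-1}][[h,u]]$, where $\zeta=z_2/z_1$ and $u$ stands for all $u_i,u_j$. Likewise, $\bc_{IJ}$ becomes a matrix $H(z_1,z_2)$ over $\om(W,W((z_1,z_2))_h)[[u]]$. By \eqref{wprod}, \eqref{vaprod} and \eqref{map},
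\begin{align*}
Y_W(T_I^+\vac,z_1)\,Y_W(T_J^+\vac,z_2)&=\Sigma(z_2/z_1)\,H(z_1,z_2),\\
Y_W\big(Y(T_I^+\vac,z_0)T_J^+\vac,z_2\big)&=\Sigma(e^{-z_0})\,H(z_2e^{z_0},z_2).
\end{align*}
Modulo $h^k$ and up to any fixed degree in $u$, the matrix $(z_1-z_2)^s\Sigma(z_2/z_1)$ is a Laurent polynomial for all large $s$. This proves \eqref{as1} and \eqref{as2}, with $p=(z_1-z_2)^s$, for $a$ and $b$ in the $\CC[[h]]$-span of the coefficients of all $T_I^+\vac$. For arbitrary $a$ and $b$, we may change them modulo $h^k$ so that $h^la$ and $h^lb$ lie in this span for some $l$. It remains to apply the result modulo $h^{k+2l}$ and divide by $h^{2l}$.
\end{proof}

We finish by justifying the two differences between Theorem \ref{thmB} and the printed statement of \cite[Thm.~4.5]{BKZ}. The proofs above do not depend on these remarks.

\begin{rem}\label{remdef}
To define the substitution in \eqref{map}, it is asserted in \cite[Sect.~4]{BKZ} that $B^*(x)$ has an inverse $G(x)$ on $W$ and that the entries of all $\bc_I$ belong to $\mathcal E_I$. Here we read $C_I^{-1}$ as the product of the inverses of its factors in the reverse order. This assertion is equivalent to \eqref{reg}. We have seen one implication. Conversely, suppose that it holds. Cancelling the invertible power series $B^+_{[I]}$ and removing the inserted matrices shows that $G$ satisfies \eqref{reg}. Since $G\equiv1\bmod h$, the series $G'=\sum_{r\geqslant0}(1-G)^r$ is defined and satisfies \eqref{reg} as well. Finally, $G(B^*-G')=0$ gives $B^*\equiv G'\bmod h^k$ by induction on $k$.
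\end{rem}

\begin{rem}\label{remex}
A restricted module need not be regular. Take the module $\yh$ at $c=0$ and replace $B^*$ by $A=(B^++B^*)/2$. The relation \eqref{mixR} is linear in $B^*$, and at $c=0$ it also holds with $B^+$ in place of $B^*$. The mixed terms of $\Delta(A)$ cancel by \eqref{mixS} and by \eqref{mixR} with the labels exchanged. Hence $(B^+,A)$ defines a restricted module. We have
$$
4A_1A_2\,1=B_1B_2+B_1+B_1^*B_2+1\qquad\text{and}\qquad B_1^*Q_{12}B_2=R_{21}B_2R_{21}^{-1}Q_{12},
$$
the latter by \eqref{action} and \eqref{RQ}. If the module were regular, the entries of $R_{21}B_2R_{21}^{-1}$ would therefore lie in $\yh((x_1,x_2))_h$. However, the coefficient of $h$ in $R(z)$ is the sum of $P/(1-z)$, a constant matrix and a scalar series, where $P$ is the permutation operator. So for every $m\geqslant1$, the coefficient of $(x_2/x_1)^m$ in $R_{21}B_2R_{21}^{-1}$ equals $-h^2[P,1\ot b^{(0)}]$ modulo $h^3$. This is nonzero, because $b^{(0)}$ is not a scalar matrix modulo $h$. Indeed, $\lambda$ followed by the character $B(x)\mapsto1$ sends its $(1,2)$-entry to $e_{12}-e_{21}$ modulo $h$.
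\end{rem}

\begin{rem}\label{remnorm}
In \cite[(3.14)]{BKZ}, the product $B^*_{[n]}$ is printed with $\Rb_{ij}(e^{-hc}/x_ix_j)^{t_i}$ where we use $Q_{ij}$. With that choice, $\bc_{(1,2)}\equiv(1-1/x_1x_2)^{-1}\bmod h$. On the other hand, $T^+_{(1,2)}\vac\equiv\vac\bmod h$ and $Y_W(\vac,z)=1$, so \eqref{map} cannot hold on any $W\neq0$. The correction does not affect the current $\bc_{(1)}=B^+(x_1)B^*(e^{hc}x_1)^{-1}$. It is also the only possible one, since \eqref{vaprod} and \eqref{as2} determine $Y_W(T^+_{iJ}\vac,z)$ from $Y_W(T_i^+\vac,z)$ and $Y_W(T_J^+\vac,z)$.
\end{rem}

\end{document}
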